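\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The stabilization radius of \textsc{idla} forests in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the \textsc{idla} forest grown up to time $n$ from Poisson sources on a hyperplane of $\Z^d$, $d\ge2$. Chenavier, Coupier, Penner and Rousselle showed that, in a strip of radius $K$, it is determined by the sources within an almost surely finite radius $N_0$. We find the size of this radius: as $n\to\infty$, uniformly in $K\ge1$, the difference $N_0-K$ is equivalent in probability to $\frac n\pi\log(n^2K^{d-2})$. This follows from matching upper and lower bounds on the whole tail of $N_0$ (Theorem~\ref{thm:main}). For each fixed $n$, we show that this tail is exponential and identify its exact rate (Theorem~\ref{thm:fixed}).
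\end{abstract}

\section{Introduction}

In Internal Diffusion Limited Aggregation (\textsc{idla}), random walks are released one after another, and each one occupies the first vacant site it meets. For a single source, Lawler, Bramson and Griffeath \cite{LBG} proved that the aggregate is asymptotically a ball. Its fluctuations are at most logarithmic, by the works of Asselah and Gaudilli\`ere \cite{AG1,AG2} and of Jerison, Levine and Sheffield \cite{JLS1,JLS2}. Flat interfaces have been studied on cylinders \cite{LS,BSY} and for sources filling a hyperplane \cite{CCR,CCPR1}.

Recording the last step of each walk turns the aggregate into a forest. This forest is not monotone in the set of sources, since one remote particle can trigger a \emph{chain of changes} which rewires it near the origin. That it nevertheless stabilizes as the sources exhaust a hyperplane was proved in \cite{CCR} for $d=2$, and is the main theorem of \cite{CCPR2} for $d\ge2$. That theorem gives no rate. Here we determine how far the influence of a source extends.

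\subsection*{The finite-volume forests}

Let $\|\cdot\|$ be the supremum norm, $\cH:=\{0\}\times\Z^{d-1}$, and let $\bar x$ be the projection of $x$ on $\cH$. We call $|x_1|$ the \emph{height} of $x$, and we call \emph{lateral} the directions parallel to $\cH$. Put
\[
\BB(z,\rho):=\{z'\in\cH:\|z'-z\|\le\rho\},\qquad \cH_N:=\BB(0,N),\qquad \Z_K:=\{x\in\Z^d:\|\bar x\|\le K\}.
\]
Each $z\in\cH$ emits particles at the times of an independent Poisson process of rate $1$, and each particle carries an independent simple random walk from its source. Given a finite $S\subset\cH$, release the particles of $S$ in chronological order. Each one settles instantly at the first site $x$ of its walk outside the current aggregate. Let $A_t[S]$ be the aggregate at time $t$. The forest $\cF_t[S]$ has vertex set $A_t[S]$, and its edges are the last steps $(x',x)$ of the particles, seen as ordered pairs; $x'$ is the \emph{parent} of $x$. We write $A_t[N]$ and $\cF_t[N]$ when $S=\cH_N$.

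Using the same particles for all $S$ defines the \emph{natural coupling}. Under it, adding particles can only enlarge the aggregate, as an induction on the particles shows. The law of $A_t[\infty]:=\bigcup_SA_t[S]$ is thus invariant under the lattice symmetries preserving $\cH$.

\subsection*{Main results}

Let $n,K\ge1$ and $r\ge0$ be integers. The \emph{stabilization radius} is
\[
N_0=N_0(n,K):=\inf\{N\ge0:\ \cF_n[N']\cap\Z_K=\cF_n[N]\cap\Z_K\text{ for all }N'\ge N\},
\]
where intersecting with $\Z_K$ keeps the vertices and edges lying in $\Z_K$. Theorem~1.1 of \cite{CCPR2} states that $N_0<\infty$ a.s., which defines the infinite-volume forest $\cF_n$.

\begin{theorem}[Sharp forest stabilization]\label{thm:main}
Let $d\ge2$. There is $C=C(d)$ such that, for all $n\ge C$, $K\ge1$ and $r\ge0$,
\[
\Big(1-\frac C{\log n}\Big)\min\{1,\mu_-\}\ \le\ \PP\big(N_0(n,K)>K+r\big)\ \le\ \mu_+,
\]
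where
\[
\mu_\pm:=(\log n)^{\pm C}\,n^2K^{d-2}\exp\Big(-\Big(\pi\mp\frac C{\log n}\Big)\frac rn\Big).
\]
\end{theorem}

Solving $\mu_-=1$ and $\mu_+=1/\log n$ for $r$ shows that, with probability $1-O(1/\log n)$ and uniformly in $K\ge1$,
\begin{equation}\label{eq:radius}
N_0(n,K)=K+\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big)\,\frac n\pi\,\log\big(n^2K^{d-2}\big).
\end{equation}

The second result is sharp for each fixed time. Let $p(L)$ be the probability that an independent simple random walk from $0$ reaches $Le_2$ without leaving $A_n[\infty]$.

\begin{theorem}[Exact exponent at fixed time]\label{thm:fixed}
Let $d\ge2$ and $n\ge1$. The limit $\gamma_n:=-\lim_{L\to\infty}L^{-1}\log p(L)$ exists in $(0,\infty)$. For each $\varepsilon\in(0,1)$ there is $C=C(d,n,\varepsilon)$ such that, for all $K\ge1$ and $r\ge0$,
\[
(1-\varepsilon)\min\big\{1,C^{-1}K^{d-2}e^{-(\gamma_n+\varepsilon)r}\big\}\le\PP\big(N_0(n,K)>K+r\big)\le CK^{d-2}e^{-(\gamma_n-\varepsilon)r}.
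\]
\end{theorem}

In particular, if $d\ge3$, then $(N_0-K)/\log K\to(d-2)/\gamma_n$ in probability as $K\to\infty$. Comparing the two theorems as $r\to\infty$ gives $n\gamma_n=\pi+O(1/\log n)$. We do not optimize the powers of $\log n$, and we do not obtain a limit law for the error term in \eqref{eq:radius}.

Both upper bounds are proved for the larger radius
\[
N_1=N_1(n,K):=\inf\{N\ge0:\ A_t[N]\cap\Z_K=A_t[\infty]\cap\Z_K\text{ for all }t\le n\}.
\]
The time at which $x$ becomes occupied identifies the particle which settles there, and the first visit of that particle to $x$ identifies the parent of $x$. So $\cF_n[S]\cap\Z_K$ is the same for \emph{every} finite $S\supset\cH_{N_1}$. This gives $N_0\le N_1$, and shows that any exhaustion of $\cH$ leads to the same forest $\cF_n$.

It also gives a rate in the mixing property of $\cF_n$ \cite[Theorem~1.2]{CCPR2}. Let $k\in\cH$ with $\|k\|>2(K+r)$. The forests built from $\cH_{K+r}$ and from $\BB(k,K+r)$ are independent. Hence the joint law of $\cF_n\cap\Z_K$ and $\cF_n\cap(k+\Z_K)$ is within total variation distance $4\PP(N_1>K+r)$ of the product of its marginals, and this is exponentially small in $r$.

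\subsection*{Strategy for proving Theorem~\ref{thm:main}}

Glue together the pieces of trajectory along which a discrepancy is relayed in a chain of changes. The result is a single simple random walk, independent of the unperturbed forest. We call it a \emph{messenger}. The aggregate at time $n$ is close to a slab of thickness $n$, in which a walk covers a lateral distance $r$ with probability about $e^{-\pi r/n}$. When $K\ge n$, about $n^2K^{d-2}$ messengers start within distance $n$ of the boundary of the source set. This explains the form of $\mu_\pm$.

Two difficulties remain. First, a messenger which travels very far may take advantage of atypically thick parts of the aggregate. A Peierls argument shows that this does not change the constant $\pi$. Second, when $K\ll n$, the furthest changes need not affect the vertex set at time $n$. For the lower bound we must then show that they affect the edges.

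\subsection*{Comparison with earlier work}

The planar proof of \cite{CCR} blocks chains of changes with vacant lines, whose density is at most $e^{-n}$. The proof in \cite{CCPR2} is by contradiction, through a Boolean model. The closest quantitative result we know of concerns the vertex set only: by \cite[Theorem~1.3]{CCPR2}, $A_n[2K]$ and $A_n[\infty]$ differ in $\Z_K$ with probability $O_{n,L}(K^{-L})$ for each $L$. Taking $r=K$ in our bound on $N_1$ makes this probability exponentially small.

The messengers come from the \emph{special coupling} of \cite{CCPR2}, which is used there for aggregates. What we add is that this bookkeeping preserves the joint law of the two forests, and that it yields lower bounds too. Our shape estimates adapt known ideas: the count of occupied sites level by level and the comparison of Green functions in \cite{LBG} (see also \cite{BSY}), the harmonic martingales of \cite{JLS1}, and the derivation of outer bounds from inner ones in \cite{AG1,DLYY}. The shape theorems of \cite{CCR,CCPR1} are not in the form we need, so we prove these estimates. No result of \cite{CCPR2} is used.

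\subsection*{Organization of the paper}

Section~\ref{sec:agg} collects the estimates on the aggregates, and Section~\ref{sec:mess} introduces the messengers. The upper bounds of both theorems are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The Appendix contains the proof of Proposition~\ref{prop:fluct}.

\section{The aggregates}\label{sec:agg}

Constants $c,C>0$ may change from line to line. They depend only on $d$, except in the proof of Theorem~\ref{thm:fixed}, and so does the meaning of ``$n$ large''. We set
\[
\ell:=\log n,\qquad w:=\lceil\ell^{5d+9}\rceil,\qquad D:=\lceil n\ell^2\rceil,\qquad \gamma^\pm:=\frac{\pi\pm C/\ell}{n},
\]
where the constant in $\gamma^\pm$ may change too. Let $\cR_m:=\{x:|x_1|<m\}$. We write $\mathbf P_x$ for the law of a simple random walk from $x$, $G_U$ for its Green function killed outside $U$, and $G_m:=G_{\cR_m}$.

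We use the Abelian property \cite{DF}: the law of the aggregate built by finitely many particles does not depend on their order of release. We also use the Mecke formula and the Harris inequality for the Poisson process of particles \cite[Theorems~4.1 and~20.4]{LP}. The latter says that bounded increasing functionals are nonnegatively correlated.

\subsection{Results}

\begin{proposition}\label{prop:level}
Let $n,h\ge1$ be integers, $\alpha,\beta>0$, and $v:=e^\alpha(e^\beta-1)/2$. For any finite $S\subset\cH$, the variable $V:=\#(A_n[S]\setminus\cR_h)$ satisfies
\begin{equation}\label{eq:laplace}
\log\EE e^{\alpha V}\le \#S\cdot n\alpha\, e^{\alpha+vn-\beta(h-1)}.
\end{equation}
Moreover, if $|x_1|=h$, then
\begin{equation}\label{eq:onepoint}
\PP(x\in A_n[\infty])\le2^{d-1}n\exp\big(n(e^\beta-1)/2-\beta(h-1)\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:fluct}
Let $n$ be large, $K\ge1$ and $K+n\ell/2\le N\le n^8$. With probability at least $1-e^{-\ell^4}$,
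\[
\cR_{t/2-w}\cap\Z_K\subset A_t[N]\subset\cR_{t/2+w}\qquad\text{for all }t\in[0,n].
\]
\end{proposition}

Let $\phi_n(\rho)$ be the probability that an independent walk from $0$ reaches $\{\|\bar x\|=\rho\}$ without leaving $A_n[\infty]$.

\begin{proposition}\label{prop:travel}
For $n$ large and all integers $\rho\ge0$, we have $\phi_n(\rho)\le C\ell e^{-\gamma^-\rho}$.
\end{proposition}

\subsection{Random walks in a slab}

For an integer $m\ge1$, let $\theta_m:=\pi/2m$, and define $\lambda_m>0$ by $\cosh\lambda_m=2-\cos\theta_m$. Then $\lambda_m$ is decreasing, $1/m\le\lambda_m\le\theta_m$, and $\lambda_m=\theta_m+O(m^{-3})$. In particular $\lambda_m\ge3/n$ if $n$ is large and $m\le n/2$.

\begin{lemma}\label{lem:slab}
Let $x,y\in\cR_m$, $a:=m-|x_1|$, and let $\rho\ge0$ be an integer.
\begin{enumerate}
\item[(i)] $\sum_{z\in\cH}G_m(x,z)=da$ and $\sum_{z\in\Z^d}G_m(x,z)=da(2m-a)$. For $|j|<m$, we have $\sum_{z:\,z_1=j}G_m(x,z)\le2d\min\{a,m-|j|\}$.
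\item[(ii)] For $i\ge2$, the sum of $G_m(x,z)$ over the $z\in\cH$ with $z_i\ge x_i+\rho$ lies between $cae^{-\lambda_m\rho}$ and $Cae^{-\lambda_m\rho}$. The same holds for $z_i\le x_i-\rho$.
\item[(iii)] For $m'>m$, the walk from $x$ moves laterally by $\rho$ without leaving $\cR_m$ with probability at most $2d\frac{m'}{m'-m}e^{-\lambda_{m'}\rho}$. In particular, this probability is at most $Ce^{-c\rho/m}$.
\item[(iv)] If $x'_1=m$, the walk from $y$ exits $\cR_m$ at $x'$ with probability at most $C(m-y_1)^{1-d}$. If $x_1\ge0$, it hits $x$ before leaving $\cR_m$ with probability at most $C(a/(m-y_1))^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first coordinate is a simple random walk which moves with probability $1/d$ at each step. This gives (i).

The functions $\cos(\theta_mx_1)e^{\pm\lambda_mx_i}$ are harmonic, and $a/m\le\cos(\theta_mx_1)\le\theta_ma$. For (ii), stop the walk $X$ at the time $\sigma$ when it leaves $\cR_m$ or its $i$-th coordinate reaches $x_i+\rho$. Optional stopping shows that $\cos(\theta_m(X_\sigma)_1)$ has mean $\cos(\theta_mx_1)e^{-\lambda_m\rho}$. By (i) and reflection, the sum started from $X_\sigma$ lies between one half and one times $d(m-|(X_\sigma)_1|)$. This proves (ii). For (iii), apply optional stopping in each lateral direction to the same functions with $m'$ in place of $m$.

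The first part of (iv) follows from the corresponding bound on the Poisson kernel of a half-space \cite[Section~8.1]{LL}. For the second, note that the walk from $x$ leaves the cube $\{\|\cdot-x\|<a\}$ through its top face with probability $1/2d$. This face consists of at most $Ca^{d-1}$ sites $x'$ with $x_1'=m$, so the first part applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:level}}

Let $A$ be the current aggregate, with $n_k$ sites of height $k\ge1$. A particle can settle above height $k$ only if the first site of height $k$ on its walk belongs to $A$. By symmetry, each site of height $k$ is that first site with a probability whose sum over the starting points $z\in\cH$ is $1/2$. Hence particles settle above height $k$ at rate at most $n_k/2$.

Put
\[
f_t(k):=\alpha\min\{1,e^{\beta(k-h)+v(n-t)}\},\qquad\psi_t:=e^{f_t}-1,\qquad\Phi_t:=\sum_{x\in A_t[S]}f_t(|x_1|).
\]
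For $j\ge0$ we have $\psi_t(j)\le\psi_t(1)+\sum_{1\le k<j}(\psi_t(k+1)-\psi_t(k))$, and $\partial_tf_t\le0$. So the drift of $e^{\Phi_t}$, divided by $e^{\Phi_t}$, is at most
\[
\#S\,\psi_t(1)+\sum_{k\ge1}n_k\Big[\partial_tf_t(k)+\tfrac12\big(\psi_t(k+1)-\psi_t(k)\big)\Big].
\]
If $f_t(k)=\alpha$, the bracket is nonpositive because $\psi_t(k+1)=\psi_t(k)$. Otherwise it is at most $-vf_t(k)+\frac12e^\alpha(e^\beta-1)f_t(k)=0$. Since $\Phi_n\ge\alpha V$ and $\psi_t(1)\le\alpha e^{\alpha+vn-\beta(h-1)}$, we get \eqref{eq:laplace}.

Dividing \eqref{eq:laplace} by $\alpha$ and letting $\alpha\to0$ bounds $\EE V$. For $S=\cH_{2M}$, monotonicity and translation give $\EE V\ge\#\cH_M\cdot\PP(he_1\in A_n[M])$. Letting $M\to\infty$ proves \eqref{eq:onepoint}.\qed

\subsection{Proof of Proposition~\ref{prop:travel}}

It suffices to prove the bound for $A:=A_n[S]$, uniformly in the finite set $S$. Partition $\Z^d$ into the \emph{boxes} $\Z\times(D\xi+[0,D)^{d-1})$, $\xi\in\Z^{d-1}$. The distance between two boxes is the supremum distance between their indices. Set
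\[
h:=\lceil n/2+3n/\ell\rceil,\qquad h':=h+\lceil3^d\sqrt n\,\rceil,\qquad\lambda:=\lambda_{h'+\lceil n/\ell\rceil}\in[\gamma^-,\pi/n].
\]
A box is \emph{heavy} if it contains at least $\sqrt n$ occupied sites outside $\cR_h$. Every occupied site is joined to $\cH$ by a path of occupied sites. Therefore
\begin{equation}\label{eq:light}
\text{if no box within distance $1$ of $Q$ is heavy, then all occupied sites of $Q$ lie in $\cR_{h'}$.}
\end{equation}
By Lemma~\ref{lem:slab}(iii), a walk moves laterally by $\rho$ inside $\cR_{h'}$ with probability at most $C\ell e^{-\lambda\rho}$.

\begin{lemma}\label{lem:peierls}
Let $\Gamma$ be a finite nonempty set of boxes and $j\ge1$. The probability that $\Gamma$ contains at least $j$ heavy boxes, while no box at distance $1,\dots,5$ from $\Gamma$ is heavy, is at most $2\exp(\#\Gamma-j\sqrt n/2\ell)$.
\end{lemma}

We first deduce the proposition. Call a box \emph{bad} if it is within distance $2$ of a heavy box. Write $\rho=kD+\rho'$ with $0\le\rho'<D$. Consider the sets $\Gamma_0$ of $k+1$ boxes which contain the box of the origin and are connected by steps of length $1$. Let $J$ be the largest number of bad boxes in such a set.

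Suppose that $\Gamma_0$ has at least $j\ge1$ bad boxes. Add to it all boxes within distance $2$. Then add, as long as possible, a heavy box within distance $5$ of the current set. The final set $\Gamma$ is connected by steps of length at most $5$, and has no heavy box at distance $1,\dots,5$. It contains $j'\ge5^{1-d}j$ heavy boxes, and $\#\Gamma\le5^{d-1}(k+1)+j'$. There are at most $C^g$ such connected sets of size $g$ containing the box of the origin. So Lemma~\ref{lem:peierls} gives $\PP(J\ge j)\le C^{k+1}e^{-cj\sqrt n/\ell}$. Since $\lambda D\le C\ell^2$,
\begin{equation}\label{eq:J}
\EE e^{\lambda DJ}\le C^{k+1}.
\end{equation}

Now fix $A$ and let $W$ be the walk. Set $\sigma_0:=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $W$ is at lateral distance at least $D$ from all of $W_{\sigma_0},\dots,W_{\sigma_i}$. The boxes of $W_{\sigma_0},\dots,W_{\sigma_k}$ are distinct and form a set $\Gamma_0$ as above. Also $\|\bar W_{\sigma_i}\|\le iD$, and $W$ cannot reach lateral distance $\rho$ before $\sigma_k$.

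Put $\rho_i:=D$ for $i<k$ and $\rho_k:=\rho'$. Let $E_i$ be the event that, after $\sigma_i$, the walk moves laterally by $\rho_i$ inside $A$. For $i<k$, it is decided by time $\sigma_{i+1}$. Reaching distance $\rho$ inside $A$ requires all the $E_i$. If the box of $W_{\sigma_i}$ is not bad, then $E_i$ has conditional probability at most $C\ell e^{-\lambda\rho_i}$, by \eqref{eq:light}. Hence the product of $\mathbf 1_{E_i}e^{\lambda\rho_i}/(C\ell)$ over these indices $i$ has mean at most $1$. At most $J$ indices are omitted, so
\[
\mathbf P_0(W\text{ reaches lateral distance $\rho$ inside }A)\le(C\ell)^{k+1}e^{-\lambda\rho+\lambda DJ}.
\]
We conclude with \eqref{eq:J} and $(C\ell)^k\le e^{\rho/(n\ell)}$.\qed

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
By the Abelian property, we may first release the particles whose box is within distance $5$ of $\Gamma$. Let $V$ be the number of them which settle outside $\cR_h$. For $\alpha=\beta=1/\ell$ we have $v\le\beta/2+\beta^2$, so $vn-\beta(h-1)\le-n/\ell^2$. Thus \eqref{eq:laplace} gives $\EE e^{V/\ell}\le e^{\#\Gamma}$.

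Now release the other particles. Call one a \emph{trial} if no box at distance $1,\dots,5$ from $\Gamma$ is heavy when it starts, and if it visits an occupied site in a box at distance $3$ from $\Gamma$. A trial \emph{succeeds} if it settles at height at most $h'$ in a box at distance $2$, $3$ or $4$. By \eqref{eq:light} and the Markov property at that visit, each trial fails with conditional probability at most $C\ell e^{-\lambda D}\le\kappa:=e^{-\ell^2}$.

Successful trials occupy distinct sites, so there are at most $B:=CnD^{d-1}\#\Gamma$ of them. Since $\kappa e+(1-\kappa)e^{-3\kappa}\le1$, the process $\exp(\#\text{failures}-3\kappa\,\#\text{successes})$ is a supermartingale. So the total number $Y$ of failures satisfies $\EE e^Y\le e^{3\kappa B}\le e^{\#\Gamma}$.

On the event of the lemma, every second-stage particle which settles in $\Gamma$ is a failed trial. Hence $V+Y\ge j\sqrt n$, and Markov's inequality concludes.
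\end{proof}

\section{From chains of changes to independent random walks}\label{sec:mess}

\subsection{The messenger coupling}

Fix two finite sets $\omega\subset\omega'$ of starting points (source, time), with distinct times. We call their forests the \emph{small} and the \emph{large} one. First sample the small forest process. Independently, give each point of $\omega'\setminus\omega$ a simple random walk from its source, its \emph{messenger}. Then build the large forest chronologically.
\begin{itemize}
\item At the time of a point of $\omega'\setminus\omega$, its messenger is born and walks until it leaves the large aggregate. Its exit site is added, with its last step if it has moved, and the messenger rests there.
\item At the time of a point of $\omega$, the small forest gains a site $x$. If $x$ is not in the large aggregate, it is added to the large forest in the same way. Otherwise a messenger rests at $x$. It resumes its walk until it leaves the large aggregate, adds its exit site and last step, and rests there.
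\end{itemize}
By induction, each site which is in the large aggregate but not in the small one carries exactly one messenger. So the rule is well defined.

\begin{lemma}\label{lem:mess}
The pair of forest processes so obtained has the same law as under the natural coupling. Moreover:
\begin{enumerate}
\item[(a)] The large aggregate process is a function of the small aggregate process and of the messengers. So are the edges leading to the sites that the large forest occupies first.
\item[(b)] Every site visited by a messenger belongs to the large aggregate. The site where it rests is outside the small aggregate, and was outside the large one before its birth.
\item[(c)] If there is only one messenger, it always rests at the first site of its walk outside the current small aggregate.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a particle of $\omega$ settles at $x$ in the small aggregate, and that $x$ is already in the large one. In the natural coupling, the large forest then uses the rest of the walk of this particle. In the messenger coupling, it uses the rest of the walk of the messenger at $x$. By the strong Markov property, in both cases this is a simple random walk from $x$ which is independent of everything used so far and of the future of the small forest. So the two pairs of processes have the same transition probabilities. Properties (a)--(c) follow by induction from the construction.
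\end{proof}

When the source sets are $\cH_N\subset\cH_{N'}$, we apply this conditionally on the clocks. The messengers then form a Poisson process independent of $(\cF_t[N])_t$. Those born after a time $t_0$ are independent of the pair $((\cF_t[N])_t,A_{t_0}[N'])$.

\subsection{Two criteria}

For $z\in\cH\setminus\cH_N$, let $W$ be a walk from $z$, independent of all the particles. Let $E_z$ be the event that, for some $t\le n$ and $k\ge0$,
\[
W_0,\dots,W_{k-1}\in A_t[\,\|z\|\,]\qquad\text{and}\qquad W_k\in\Z_K\setminus A_t[N].
\]

\begin{lemma}\label{lem:up}
For $N=K+r$,
\[
\PP(N_1>N)\le n\sum_{z\in\cH\setminus\cH_N}\PP(E_z)\le Cn\sum_{\rho\ge r}(K+\rho+1)^{d-2}\phi_n(\rho).
\]
\end{lemma}

\begin{proof}
Enumerate the sources by nondecreasing norm. Order the particles emitted up to time $n$ first by source, then by time. If $N_1>N$, there is a particle $(z,s)$, with $z\notin\cH_N$, whose addition to its predecessors changes the aggregate in $\Z_K$ at some time $t\le n$. By the Mecke formula, the expected number of such particles is the sum over $z$ and the integral over $s\in[0,n]$ of the probability that an extra particle at $(z,s)$ has this effect.

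By Lemma~\ref{lem:mess}(c), this is at most the probability that, for some $t\le n$, the walk $W$ exits the time-$t$ aggregate of the predecessors at a site of $\Z_K$. That aggregate lies between $A_t[N]$ and $A_t[\,\|z\|\,]$, which proves the first inequality. The second follows from $\PP(E_z)\le\phi_n(\|z\|-K-1)$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $N<N'$, $0<t_0<n$, $U:=A_{t_0}[N']\cup A_n[N]$ and
\[
\Lambda:=(n-t_0)\sum_{z\in\cH_{N'}\setminus\cH_N}\mathbf P_z(\text{the walk exits $U$ at a site of }\Z_K).
\]
Then $\PP(N_0>N)\ge\EE[1-e^{-\Lambda}]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mess}(b), a messenger born in $(t_0,n]$ rests outside $U$ at time $n$. So it has visited its exit site from $U$, and this site belongs to $A_n[N']\setminus A_n[N]$. Given $U$, the number of such messengers with exit site in $\Z_K$ is Poisson with mean $\Lambda$. If there is one, the two forests differ in $\Z_K$, and $N_0>N$.
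\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

Let $N=K+r$. We may assume $r\ge n\ell/2$, since otherwise $\mu_+\ge n^{2-\pi/2}\ge1$. Lemma~\ref{lem:up} and Proposition~\ref{prop:travel} give
\[
\PP(N_1>N)\le C\ell n^2(K+r+n)^{d-2}e^{-\gamma^-r}.
\]
Note that $1+r/n\le\ell e^{r/(n\ell)}$, and that $n\le e^{r/(n\ell)}$ when $r\ge n\ell^2$. So this bound is sufficient if $K\ge n/\ell$ or $r\ge n\ell^2$.

Assume now that $K<n/\ell$ and $r<n\ell^2$. We use the first inequality of Lemma~\ref{lem:up}. By Proposition~\ref{prop:travel}, the sources with $\|z\|>n^2$ contribute at most $e^{-n}$. For the others, we apply Proposition~\ref{prop:fluct} to $A_t[N]$ and to $A_t[n^2]$, at a total cost $n^Ce^{-\ell^4}$. Both errors are smaller than $e^{-\pi r/n}$.

When these shape estimates hold, $E_z$ forces $W$ to visit a site $x\in\Z_K$, of height at most $n/2+w+1$, before it leaves $\cR_{|x_1|+2w}$. Define $j$ by $jK\le|x_1|<(j+1)K$. There are at most $Cn/K$ possible values of $j$. Put
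\[
m_j:=(j+2)K+2w\le\frac n2+\frac{Cn}\ell,\qquad B_j:=\{y\in\Z_{2K}:(j-1)K<|y_1|<(j+2)K\}.
\]
After visiting $x$, the walk spends on average at least $K^2$ steps in the cube $\{\|\cdot-x\|<K\}\subset B_j$, hence before it leaves $\cR_{m_j}$. By the symmetry of $G_{m_j}$ and Lemma~\ref{lem:slab}(ii), the probability of such a visit for a given $j$, summed over $z\in\cH\setminus\cH_N$, is therefore at most
\[
K^{-2}\sum_{y\in B_j}\sum_{z\in\cH\setminus\cH_N}G_{m_j}(y,z)\le CK^{d-2}(K+w)e^{-\lambda_{m_j}(r-K)}\le CwK^{d-1}e^{-\gamma^-r}.
\]
Summing over $j$ and multiplying by $n$ gives $Cwn^2K^{d-2}e^{-\gamma^-r}$, as required.\qed

\subsection{The exponent $\gamma_n$ and the upper bound in Theorem~\ref{thm:fixed}}\label{sec:gamma}

Fix $n\ge1$. Let $p(x,y)$ be the probability that an independent walk from $x$ reaches $y$ without leaving $A_n[\infty]$. Given the aggregate, this probability is an increasing functional of the particles. The Markov property and the Harris inequality thus give $p(x,z)\ge p(x,y)p(y,z)$.

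So $p(L)$ is supermultiplicative, $\gamma_n$ exists, and $p(L)\le e^{-\gamma_nL}$ for all $L$. We have $\gamma_n<\infty$ because $p(1)>0$. We have $\gamma_n>0$ because $p(L)\le\phi_{n'}(L)$ for all $n'\ge n$, and Proposition~\ref{prop:travel} applies to a large $n'$.

Next we show that $\phi_n(\rho)\le C\rho^de^{-\gamma_n\rho}$ for $\rho\ge1$. For $\|y\|=\rho$, let $\hat p(y)$ be the probability that the walk from $0$ reaches $y$ without leaving $A_n[\infty]\cap\{\|\cdot\|\le\rho\}$. Then $\phi_n(\rho)\le\sum_y\hat p(y)$.

If $|y_1|=\rho$, then $\hat p(y)\le Ce^{-\gamma_n\rho}$ by \eqref{eq:onepoint} with $\beta=\gamma_n$. Otherwise we may assume $y_2=\rho$. The Green function of a subset of the cube is symmetric, and its diagonal values on that subset lie in $[1,C\rho^2]$. Hence $\hat p(y)\le C\rho^2p(y,0)$. By reflection, $p(y,0)=p(y,2\rho e_2)$, so
\[
\hat p(y)^2\le C\rho^2p(0,y)\,p(y,2\rho e_2)\le C\rho^2p(2\rho)\le C\rho^2e^{-2\gamma_n\rho}.
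\]
This proves the bound on $\phi_n$. Lemma~\ref{lem:up} now gives $\PP(N_1>K+r)\le CK^{d-2}(1+r)^{2d-2}e^{-\gamma_nr}$.\qed

\section{The lower bounds}\label{sec:lower}

Throughout this section $N:=K+r$. Section~\ref{sec:long} proves the lower bound in Theorem~\ref{thm:fixed}, and that in Theorem~\ref{thm:main} for $r\ge n^5$. Sections~\ref{sec:wide} and~\ref{sec:narrow} treat $n\ell/2\le r\le n^5$, for $K\ge4D$ and $K<4D$ respectively. Smaller values of $r$ then follow by monotonicity, since $\mu_-\ge1$ at $r=\lceil n\ell/2\rceil$ for $n$ large.

For $n$ large, we set $m:=\lfloor n/2-2n/\ell\rfloor$ and define the \emph{corridor}
\[
\mathcal C_L:=\{x:\ |x_1|<m,\ -2m<x_2\le L,\ |x_i|<D\text{ for }i\ge3\}.
\]

\begin{lemma}\label{lem:corr}
For $L>m$ and $z\in\cH_m$, the walk from $z$ reaches the end face $\{x_2=L\}$ without leaving $\mathcal C_L$ with probability at least $ce^{-\gamma^+L}$.
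\end{lemma}

\begin{proof}
The function $\cos(\theta_mx_1)\sinh(\lambda(x_2+2m))\prod_{i\ge3}\cos(\theta_Dx_i)$ is harmonic for a value of $\lambda$ satisfying
\[
1/m\le\lambda\le\big(\theta_m^2+(d-2)\theta_D^2\big)^{1/2}\le\gamma^+.
\]
It is at least $c$ at $z$, at most $Ce^{\lambda L}$ on the end face, and zero on the other faces of the corridor. Optional stopping concludes.
\end{proof}

\subsection{Long distances}\label{sec:long}

Let $p_M(L)$ be defined like $p(L)$, with $A_n[M]$ in place of $A_n[\infty]$. It increases to $p(L)$ as $M\to\infty$.

\begin{proposition}\label{prop:chain}
Let $n,R\ge1$ and $M\ge L\ge1$ be integers, $\delta\in(0,1/3)$, and $\kappa:=e^{-3M}p_M(L)^{r/L}$. If $\PP(Re_1\in A_n[\infty])\le\delta\kappa$, then
\[
\PP(N_0>N)\ge(1-3\delta)\min\Big\{1,\ \frac\delta4\Big(\frac K{3M}\Big)^{d-2}(2d)^{-2M-R}\kappa\Big\}.
\]
\end{proposition}

We first draw its two consequences.

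\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fixed}]
Fix $\delta>0$ small, and choose $L\le M$ with $p_M(L)\ge e^{-(\gamma_n+\delta)L}$. Take $R=\lceil\delta r\rceil+R_0$. By \eqref{eq:onepoint} with $\beta=(\gamma_n+\delta)/\delta$, the hypothesis of Proposition~\ref{prop:chain} holds for all $r$ if the constant $R_0$ is large. We obtain the lower bound $(1-3\delta)\min\{1,cK^{d-2}e^{-(\gamma_n+\delta+\delta\log2d)r}\}$, which suffices.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $r\ge n^5$]
Take $L=n^3$ and $M=2n^3$. By Proposition~\ref{prop:fluct}, $\mathcal C_L\subset A_n[M]$ with probability at least $1/2$. From any site of the end face, at most $dD$ prescribed steps within that face lead to $Le_2$. So Lemma~\ref{lem:corr} gives $p_M(L)\ge e^{-\gamma^+L}$. Since $n^3\le r/(n\ell)$, it follows that $\kappa\ge e^{-\gamma^+r}\ge e^{-4r/n}$.

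Take $\delta=1/\ell$ and $R=\lceil5r/(n\ell)\rceil+1$. By \eqref{eq:onepoint} with $\beta=\ell$,
\[
\PP(Re_1\in A_n[\infty])\le2^{d-1}ne^{n^2/2-5r/n}\le\delta\kappa.
\]
The minimum in Proposition~\ref{prop:chain} is then at least $\min\{1,n^2K^{d-2}e^{-\gamma^+r}\}$, because all the remaining factors are absorbed by $e^{-Cr/(n\ell)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We apply Lemma~\ref{lem:low} with $N'=N+1$ and $t_0=n/2$. Let $\xi$ range over the points of $(3M\Z)^{d-2}$ with $\|\xi\|\le K$. There are at least $(K/3M)^{d-2}$ of them, and exactly one when $d=2$. Write $z_j:=(0,j,\xi)$ and $k:=\max\{0,\lfloor(r-M)/L\rfloor\}$.

The segment from $z_{N+1}$ to $z_{K+kL}$ has length at most $2M$. Let $F_\xi$ be the event that each of its sites emits a particle before $t_0$. Then $\PP(F_\xi)\ge e^{-3M}$, and on $F_\xi$ the segment lies in $U$. Define
\[
X_\xi:=\mathbf 1_{F_\xi}\prod_{i=1}^k\mathbf P_{z_{K+iL}}\big(\text{the walk reaches $z_{K+(i-1)L}$ inside }A_n[\BB(z_{K+iL},M)]\big).
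\]
The source sets in this product are contained in $\cH_N$. The variables $X_\xi\in[0,1]$ are independent, and $\EE X_\xi\ge\kappa$ by the Harris inequality.

Let $H_\xi:=\{z_K+Re_1\notin A_n[\infty]\}$. Consider a walk from $z_{N+1}$ which follows the segment, then reaches $z_K$ inside $U$, and then makes $R$ steps in the direction $e_1$. On $F_\xi\cap H_\xi$, it exits $U$ in $\Z_K$. Therefore
\[
\Lambda\ge\Lambda':=q\sum_\xi X_\xi\mathbf 1_{H_\xi},\qquad q:=\tfrac12(2d)^{-2M-R}.
\]
Let $\mu:=q\sum_\xi\EE X_\xi$. The hypothesis gives $(1-\delta)\mu\le\EE\Lambda'\le\mu$, and independence gives $\EE\Lambda'^2\le\mu^2+\mu$. The second moment inequality, for a Poisson variable with random mean $\Lambda'$, yields
\[
\EE[1-e^{-\Lambda'}]\ge\frac{(\EE\Lambda')^2}{\EE\Lambda'+\EE\Lambda'^2}\ge(1-\delta)^2\frac\mu{2+\mu}\ge(1-3\delta)\min\{1,\delta\mu/2\}.\qedhere
\]
\end{proof}

\subsection{Wide strips}\label{sec:wide}

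Assume $K\ge4D$ and $r\le n^5$. We apply Lemma~\ref{lem:low} with $t_0:=n-2n/\ell$ and $N':=N+n^8$. Let $\xi$ range over the points of $(3D\Z)^{d-2}$ with $\|\xi\|\le K-2D$. There are at least $(K/6D)^{d-2}$ of them.

Put $o_\xi:=(0,N+m+1,\xi)$ and $L:=r+m+n+1$. The corridor $o_\xi-\mathcal C_L$ has its end face in $\{x_2=K-n\}$. Call $\xi$ \emph{good} if this corridor lies in $A_{t_0}[N']$, and if $A_n[\infty]$ has no site of height $n$ within lateral distance $2D$ of $(0,K-n,\xi)$. We use Proposition~\ref{prop:fluct} for the sources $\BB(o_\xi,n^7)$, and \eqref{eq:onepoint} with $\beta=1/2$. They show that $\xi$ is good with probability at least $1-2e^{-\ell^4}$. By Markov's inequality, at least half of the $\xi$ are good with probability at least $1-1/\ell$.

Let $\xi$ be good. By Lemma~\ref{lem:corr}, a walk from $\BB(o_\xi,m)$ reaches a site $y$ of the end face inside $U$ with probability at least $ce^{-\gamma^+r}$. The closed cube with centre $y$ and radius $n-|y_1|$ is contained in $\Z_K$. With probability at least $1/2d$, the walk first hits the boundary of this cube at height $n$, and then it has exited $U$ in $\Z_K$.

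The sets $\BB(o_\xi,m)$ are disjoint and contained in $\cH_{N'}\setminus\cH_N$. So, with probability at least $1-1/\ell$,
\[
\Lambda\ge c\,\frac n\ell\Big(\frac KD\Big)^{d-2}n^{d-1}e^{-\gamma^+r}\ge\ell\mu_-,
\]
provided the constant in $\mu_-$ is large. We conclude with the inequality
\begin{equation}\label{eq:concave}
1-e^{-su}\ge(1-e^{-s})\min\{1,u\}\qquad(s,u\ge0).
\end{equation}

\subsection{Narrow strips}\label{sec:narrow}

Assume $K<4D$ and $n\ell/2\le r\le n^5$. We now look for a site which has different parents in the two forests. Put
\[
N':=n^8,\qquad t_0:=n-2n/\ell,\qquad t_1:=n-n/\ell,\qquad\hat K:=\min\{K,n\}\ge cK/\ell^2.
\]
We use the messenger coupling for $\cH_N\subset\cH_{N'}$. Write $\cA_t:=A_t[N]$, and let $T_x$ be the time at which $x$ joins it. By Proposition~\ref{prop:fluct}, the event
\[
\mathcal G:=\big\{\cR_{t/2-w}\cap\Z_K\subset\cA_t\subset\cR_{t/2+w}\text{ for all }t\le n\big\}\cap\big\{\cR_m\cap\Z_{n^7}\subset A_{t_0}[N']\big\}
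\]
has probability at least $1-2e^{-\ell^4}$. We work in the region
\[
\mathcal V:=\{x:\ t_1/2+w\le x_1\le n/2-2w,\ \ K-\hat K\le x_2\le K,\ \ |x_i|\le\hat K\text{ for }i\ge3\}\subset\Z_K.
\]
On $\mathcal G$, every $x\in\mathcal V$ satisfies
\begin{equation}\label{eq:Tx}
|T_x-2x_1|\le2w,\qquad t_1<T_x<n,\qquad\cA_{T_x}\subset\cR_{x_1+2w}.
\end{equation}

\paragraph{Step 1: sites with two possible parents.}
Let $g_t(y):=\sum_{z\in\cH_N}G_{\cA_t}(y,z)$, which is nondecreasing in $t$. For a vacant site $x\notin\cH$, the edge $(y,x)$ joins the small forest at rate $g_t(y)/2d$. All the transition rates depend on the vertex set only. Hence, given $(\cA_t)_{t\le n}$, the parents of the sites are independent, and that of $x$ is its neighbour $y$ with probability proportional to $g_{T_x-}(y)$.

Let $\eta:=1/(w\ell)$, and call $y\in\mathcal V$ \emph{slow} if $g_{T_y}(y)<\eta$. Just before $T_y$, the site $y$ is added at a rate which is at most $g_{T_y}(y)$. On $\mathcal G$, the time $T_y$ lies in a deterministic interval of length $4w$. Integrating the rate over this interval gives
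\[
\PP(\mathcal G,\ y\text{ is slow})\le4w\eta=4/\ell.
\]

Choose in $\mathcal V$ disjoint unit squares $\{y,y+e_1,y+e_2,y+e_1+e_2\}$, and arrange them in $J:=\lceil w^2\ell^2\rceil$ groups of equal size, at least $\ell^{-C}n\hat K^{d-1}$. A group is \emph{good} if at least half of its squares contain no slow site. By Markov's inequality, used twice, with probability at least $1-C/\ell$ the event $\mathcal G$ holds and at least half of the groups are good. We assume this from now on, and condition on $(\cA_t)_{t\le n}$ and $A_{t_0}[N']$.

In each square without slow sites, call \emph{target} the site $x$ which is occupied last. Its two neighbours in the square satisfy $g_{T_x-}\ge\eta$. By \eqref{eq:Tx} and Lemma~\ref{lem:slab}(i), all its neighbours satisfy $g_{T_x-}\le d(2w+1)$. So each of these two neighbours is the parent of $x$ with conditional probability at least $\eta':=c/(w^2\ell)$.

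\paragraph{Step 2: messengers reaching a given target.}
For a target $x$, put $U_x:=\cA_{T_x-}\cup(\cR_m\cap\Z_{n^7})$. Say that a messenger born in $(t_0,t_1]$ \emph{captures} $x$ if its walk exits $U_x$ at $x$. By Lemma~\ref{lem:mess}(b), this messenger rests outside $U_x$ just before $T_x$, so it has visited $x$. Thus a captured target is occupied first by the large forest.

Let $y$ be a neighbour of $x$ in its square. The number of messengers which capture $x$ is Poisson, with mean
\[
\Lambda_x\ge\frac n\ell\cdot\frac1{2d}\sum_{z\in\cH_{N'}\setminus\cH_N}G_{U_x}(y,z).
\]
Let $\rho:=\lceil C_1n\log\ell\rceil$. By \eqref{eq:Tx} and Lemma~\ref{lem:slab}(ii), the sources outside $\BB(\bar y,\rho)$ contribute at most $Cwe^{-3\rho/n}$ to $g_{T_x-}(y)$. This is at most $\eta/2$ for a large constant $C_1$. The sources in $\BB(\bar y,\rho)$ therefore contribute at least $\eta/2$. By Lemma~\ref{lem:slab}(i), the walk from $y$ must then reach $\BB(\bar y,\rho)$ inside $\cA_{T_x-}$ with probability at least $\eta/(dn)$.

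From any site of $\BB(\bar y,\rho)$, Lemma~\ref{lem:slab}(ii) shows that the mean number of visits to $\{z\in\cH:z_2>N\}$ before leaving $\cR_m$ is at least
\[
cne^{-\lambda_m(r+1+\hat K+\rho)}\ge\ell^{-C}ne^{-\gamma^+r}.
\]
By Lemma~\ref{lem:slab}(iii), the visits made after leaving $\Z_{n^7}$ contribute at most $Cne^{-cn^6}$, which is negligible since $r\le n^5$. Hence
\begin{equation}\label{eq:Lx}
\Lambda_x\ge\ell^{-C}ne^{-\gamma^+r}.
\end{equation}

\paragraph{Step 3: multiple captures.}
Suppose that a messenger has just captured $x$. To capture a target $x'$ further along its walk, it must reach $x'$ from $x$ inside $\cR_{x'_1+2w}$. In particular $j:=x_1'+2w-x_1$ lies in $[1,n]$. For a given $j$, Lemma~\ref{lem:slab}(i) and (iv) bound the mean number of such targets by $C\min\{w,(\hat Kw/j)^{d-1}\}$. The sum of these bounds over $j$ is at most $\ell^C\hat K$.

Apply the Markov property at the first capture within a given good group. The mean number of messengers which capture a target of this group is at least $\sum_x\Lambda_x/(\ell^C\hat K)$, where $x$ ranges over its targets.

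Now assign each messenger to an independent uniform group, and count only the captures it makes in that group. The groups become independent. By \eqref{eq:Lx}, each good group has a captured target with probability at least $1-e^{-\nu}$, where
\[
\nu:=\ell^{-C}n^2K^{d-2}e^{-\gamma^+r}.
\]

\paragraph{Conclusion.}
Condition further on all the messengers. By Lemma~\ref{lem:mess}(a), this determines the parent in $\cF_n[N']$ of each captured target. The conditional law of the parents in $\cF_n[N]$ is unchanged, because the messengers are independent of the small forest.

Of the two neighbours of a captured target $x$ in its square, at least one, say $y$, is not its parent in $\cF_n[N']$. With probability at least $\eta'$, independently for different targets, the edge $(y,x)$ belongs to $\cF_n[N]$. This edge lies in $\Z_K$. So, given the event of Step~1, the two forests agree in $\Z_K$ with probability at most
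\[
\big(1-\eta'(1-e^{-\nu})\big)^{J/2}\le\exp\big(-c\ell\min\{1,\nu\}\big).
\]
By \eqref{eq:concave}, $\PP(N_0>N)\ge(1-C/\ell)\min\{1,\nu\}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:fluct}}

For a set $U$ contained in a slab, let $A_t^U[S]$ be the aggregate obtained when particles are killed on leaving $U$. It increases with $U$, $S$ and $t$, and is contained in $A_t[S]$. Let $X_i$ be the sites where the particles emitted up to time $t$ settle or are killed. If $u>-1$ is bounded on $\Z^d$ and harmonic on $U$, then
\begin{equation}\label{eq:product}
\EE\prod_i\big(1+u(X_i)\big)=\exp\Big(t\sum_{z\in S}u(z)\Big).
\end{equation}
Indeed, given the clocks and the earlier particles, a particle from $z$ contributes a factor of mean $1+u(z)$, by optional stopping. Averaging over the clocks gives \eqref{eq:product}.

\begin{lemma}\label{lem:inner}
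Let $n$ be large, $m\ge1$ an integer, $2m\le t\le n$, $x\in\cR_m$ and $a:=m-|x_1|$. If $S\supset\BB(\bar x,n\ell/2)$, then $\PP(x\notin A^{\cR_m}_t[S])\le e^{-ca/\ell}$.
\end{lemma}

\begin{proof}
We may assume $x_1\ge0$. Let $g:=G_m(x,x)\le2da$, and let $u:=G_m(\cdot,x)/g$ be the probability of hitting $x$ before leaving $\cR_m$. Apply \eqref{eq:product} to $U=\cR_m\setminus\{x\}$ and to the function $-su$, where $0<s\le1/2$. If $x\notin A_t^{\cR_m}[S]$, no particle has reached $x$, so the $X_i$ which lie in $\cR_m$ are distinct. The product is then at least $\exp(-s\sum_yu(y)-s^2\sum_yu(y)^2)$. Hence
\[
\PP(x\notin A_t^{\cR_m}[S])\le\exp\Big(-s\Big[t\sum_{z\in S}u(z)-\sum_yu(y)\Big]+s^2\sum_yu(y)^2\Big).
\]
By Lemma~\ref{lem:slab}(i) and (ii), $g$ times the bracket is at least
\[
tda-Ctan^{-3/2}-da(2m-a)\ge a^2.
\]
By Lemma~\ref{lem:slab}(i) and (iv),
\[
g\sum_yu(y)^2\le\sum_{|j|<m}2da\cdot\frac{Ca}{m-j}\le Ca^2\ell.
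\]
Taking $s=c/\ell$ gives the bound $\exp(-ca^2/(g\ell))\le e^{-ca/\ell}$.
\end{proof}

Fix an integer $t\in[1,n]$, and put
\[
m:=\lfloor t/2\rfloor,\quad a:=\lceil\ell^7\rceil,\quad b:=\lceil\ell^{5d+3}\rceil,\quad q:=\lceil\ell^5\rceil,\quad H:=m+qb,\quad M:=n^8.
\]
We show that each of the inclusions $\cR_{m-a}\cap\Z_K\subset A_t[N]$ and $A_t[M]\subset\cR_H$ fails with probability at most $n^Ce^{-c\ell^5}$. Since $w\ge\max\{a,qb\}+2$, a union bound over $t$ and monotonicity then prove the proposition. The first inclusion follows from Lemma~\ref{lem:inner}, so we turn to the second.

There is $\eta_0=\eta_0(d)>0$ with the following property. If a set has at most $\eta_0b^d$ sites in the cube $Q_y:=\{\|\cdot-y\|<b\}$, then the walk from $y$ leaves this set before it leaves $Q_y$ with probability at least $1/2$. Indeed, the walk leaves $Q_y$ within $\lfloor b^2/4\rfloor$ steps with probability at most $1/4$, by Doob's inequality, and at that time it is at any given site with probability at most $Cb^{-d}$. Call a set \emph{sparse} if it has at most $\eta_0b^d$ sites in each $Q_y$ with $y\in\Z_{2M}$ and $m+b\le|y_1|\le H-b$.

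\paragraph{The killed aggregate is sparse.}
Let $\tilde A:=A_t^{\cR_H}[\cH_{4M}]$. By Lemma~\ref{lem:inner}, the event $I:=\{\cR_{m-a}\cap\Z_{3M}\subset\tilde A\}$ fails with probability at most $n^Ce^{-c\ell^6}$. Fix $y$ as above, say with $y_1>0$, and set
\[
\mathcal P:=\{x:x_1=H,\ \|\bar x-\bar y\|\le2qb\},\qquad u(x):=\frac{\mathbf P_x(\text{the walk exits $\cR_H$ in }\mathcal P)}{\#\mathcal P}.
\]
By translation invariance, the sum of $u$ over the layer $\{x_1=j\}$ is $(H+j)/2H$ for $|j|<H$. With Lemma~\ref{lem:slab}(iv), this gives $\sum_{\cR_H}u^2\le C\ell$. With Lemma~\ref{lem:slab}(iii), it gives that the sum of $u$ over $\cR_{m-a}\cap\Z_{3M}$ is at least $m-a-2$. Let $\Sigma$ be the sum of $u$ over $\tilde A\cap Q_y$. On $I$,
\[
\log\prod_i\big(1+u(X_i)\big)\ge\sum_{x\in\tilde A}\big(u(x)-u(x)^2\big)\ge m-a-2-C\ell+\Sigma.
\]
By \eqref{eq:product}, the product has mean at most $e^{t/2}$. Hence $\PP(I,\ \Sigma\ge3a)\le e^{-a}$.

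For $x\in Q_y$, the cube with centre $x$ and radius $H-x_1$ has its top face in $\mathcal P$, so $u(x)\ge1/(2d\,\#\mathcal P)$. Thus $\Sigma<3a$ implies
\[
\#(\tilde A\cap Q_y)\le6da\,\#\mathcal P\le C\ell^{5d+2}b^{d-1}\le\eta_0b^d.
\]
So $\tilde A$ is sparse with probability at least $1-n^Ce^{-c\ell^6}$.

\paragraph{No particle reaches height $H$.}
Suppose that $A_t[M]\not\subset\cR_H$, and consider the first particle of this process to reach height $H$. When it is released, the current aggregate is contained in $\tilde A$. So that aggregate is sparse if $\tilde A$ is.

Now consider any particle from $\cH_M$ which is released into a sparse aggregate. By Lemma~\ref{lem:slab}(iii), its walk leaves $\Z_{2M}$ before $\cR_H$ with probability at most $Ce^{-cM/n}$. For $1\le j<q$, suppose that it first reaches height $m+jb$ at a site of $\Z_{2M}$. It then settles before reaching height $m+(j+1)b$ with conditional probability at least $1/2$. So the particle reaches height $H$ with probability at most $2^{1-q}+Ce^{-cM/n}$. The mean number of particles is at most $n^C$, and therefore $\PP(A_t[M]\not\subset\cR_H)\le n^Ce^{-c\ell^5}$.\qed

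\end{document}
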